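\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RC}{\mathrm{RC}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Cuts}{\mathcal C}
\newcommand{\x}{\mathbf x}

\title{\textbf{Cutting for Truthfulness: The Root-and-Cut Mechanism for Near-Optimal Multi-Facility Location on Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
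We consider the placement of facilities, without payments, for agents who report their own locations and use the nearest open facility. On the line, sampling reports in proportion to the product of their gaps approximates the optimal social cost, but it is known to be manipulable once four or more reports are sampled.

We show that one modification removes the manipulation for every sample size: open one more facility at a uniformly random point of each gap. The resulting \emph{Root-and-Cut} mechanism is defined on every tree. It samples $K$ reports, opens at most $2K-1$ facilities, and is strategyproof in expectation. For all $k\le K$, its expected social cost is at most $\frac{K+1}{K+1-k}$ times the optimal cost of $k$ facilities. Thus $2k-1$ facilities give a factor $k+1$, and $2k+2k/\varepsilon$ facilities give a factor $1+\varepsilon$, whatever the number of agents. On a network with $\beta$ independent cycles, $3\beta$ further facilities suffice.

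A surplus proportional to $k$ is necessary for near-optimality. Even on the line, every strategyproof mechanism with $k+o(k)$ facilities has ratio at least $9/8-o(1)$.
\end{abstract}

\section*{Generative AI disclosure}
This paper, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\section{Introduction}\label{sec:intro}

A planner who places public facilities usually has to ask people where they are, and usually cannot charge them for their answers. Procaccia and Tennenholtz~\cite{PT} proposed to measure the cost of this restriction by an approximation ratio. One compares the total distance that agents travel under a strategyproof rule with the minimum $\OPT_k$ attainable with $k$ facilities.

For one facility on a line or a tree, a median loses nothing. For two facilities, deterministic rules lose a factor linear in the number $n$ of agents, while the randomized Proportional Mechanism loses a factor $4$~\cite{LSWZ}. The case of three facilities on the line was settled only recently. The Random-Anchor Volume mechanism of Aziz, Mackenzie and Suzuki~\cite{AMS} has ratio $8$, and the Product-Gap mechanism of Jia~\cite{Jia} has ratio $6$.

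Both rules sample a set of reports with probability proportional to the product of its consecutive gaps. Both have ratio $O(k)$ for every $k$, and both are manipulable for every $k\ge4$. Aziz et al.\ ask whether a change to volume sampling can restore truthfulness for larger $k$.

We keep the sampling distribution and change what is built. We allow the planner a constant factor more facilities than the benchmark. With this allowance, volume sampling becomes truthful at every size and on every tree, and its loss can be made arbitrarily small.

\subsection{Our contribution}

On the line, the Root-and-Cut mechanism $\RC_K$ samples $K$ reports, called \emph{roots}, in proportion to the product of their gaps. It then draws a uniformly random \emph{cut} in each of the $K-1$ gaps, and opens facilities at all roots and cuts. On a tree, the cuts are $K-1$ random points whose removal separates the roots.

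\begin{mainthm}[Near-optimal truthful location on trees]\label{thm:A}
On every tree and for every $K\ge1$, the mechanism $\RC_K$ is strategyproof in expectation and always opens at most $2K-1$ facilities. For every profile $\x$ and every $k\le K$,
\[
 \E\bigl[\SC(\x,\RC_K(\x))\bigr]\le\frac{K+1}{K+1-k}\,\OPT_k(\x).
\]
\end{mainthm}

Three choices of $K$ illustrate the trade-off.
\begin{center}
\begin{tabular}{lll}
\hline
Roots $K$ & Facilities, at most & Ratio to $\OPT_k$\\
\hline
$k$ & $2k-1$ & $k+1$\\
$2k-1$ & $4k-3$ & $2$\\
$k-1+\lceil k/\varepsilon\rceil$ & $2k+2k/\varepsilon$ & $1+\varepsilon$\\
\hline
\end{tabular}
\end{center}
None of these bounds depends on $n$ or on the tree. The limit $1$ cannot be improved on trees, even without incentives. To see this, put one agent at each leaf of a large star with unit edges: any fixed number of facilities costs $(1-o(1))\OPT_1$.

The guarantee survives the presence of cycles.

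\begin{mainthm}[Networks]\label{thm:B}
On a connected network with $\beta$ independent cycles, for every $K\ge1$ there is a mechanism that is strategyproof in expectation, opens at most $2K-1+3\beta$ facilities, and satisfies the bound of Theorem~\ref{thm:A}.
\end{mainthm}

Our last theorem shows that near-optimality requires a surplus of order $k$. For every sufficiently small fixed $\varepsilon$, the surplus needed for ratio $1+\varepsilon$ on the line and on trees is therefore $\Theta(k)$.

\begin{mainthm}[A linear surplus is necessary]\label{thm:C}
Let $m$ be even, $k=3m/2$ and $\delta\ge0$. Suppose that a mechanism for $3m$ agents on the line is strategyproof in expectation and opens at most $(1+\delta)k$ facilities in expectation on every profile. Then its ratio to $\OPT_k$ is at least
\[
 \frac{9/8-15\delta/4}{1+1/\sqrt m}.
\]
\end{mainthm}

Theorem~\ref{thm:A} rests on an exact identity. Once the cuts are open, the expected distance from \emph{any} point $t$ to its nearest facility equals the factor by which $t$ would multiply the volume of the roots. The nearest-facility cost thereby becomes a ratio of sums of determinants. Truthfulness then follows from a reverse Cauchy--Schwarz inequality, without any case analysis of the agents' positions.

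\paragraph{What is not proved.}
Our mechanisms use more facilities than the benchmark. We do not answer the question of~\cite{AMS} in its original form, which allows only $k$ facilities. Nor do we prove anything for arbitrary metric spaces.

\subsection{Related work}

The closest works are~\cite{AMS} and~\cite{Jia}. On the line, our roots have the law of Jia's Product-Gap mechanism, which also appears as the Global $k$-tuple mechanism in~\cite{AMS}. Its two-facility case is the Global Pair mechanism of Ma and Peng~\cite{MP}. Aziz et al.\ observe that the gap product is a Gram determinant, and we borrow their way of splitting the incentive constraint into four sums. Jia expands the gap product over random cuts in order to prove a tight ratio of $2k$. In that analysis the cuts are only a counting device. The new steps here are to open facilities at the cuts, to compute the resulting cost exactly, and to prove truthfulness for every sample size.

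For general $k$ on the line, the Equal Cost mechanism of Fotakis and Tzamos has ratio at most $n$~\cite{FTconcave}. They obtain ratio $4k$ in the winner-imposing model, where a selected agent can be denied her nearest facility~\cite{FTimposing}. No agent is denied a facility in our model. They also show that deterministic anonymous rules have unbounded ratio for $k\ge3$~\cite{FTdet}. With exactly two facilities, ratios close to $1$ are impossible: Lu, Wang and Zhou~\cite{LWZ} proved a lower bound of $1.045$, which Ma and Peng~\cite{MP} raised to $(1+\sqrt2)/2$. Theorem~\ref{thm:C} uses the same kind of outward misreport as~\cite{LWZ}, averaged over many copies so that it withstands extra facilities.

Volume sampling comes from low-rank matrix approximation~\cite{DRVW}. The factor $(K+1)/(K+1-k)$ is the one that Guruswami and Sinop~\cite{GS} proved for selecting $K$ columns against a rank-$k$ benchmark. We give a direct proof by deleting cuts. The roots and cuts together form a random rooted spanning forest, an object whose determinantal structure is studied by Avena and Gaudilli\`ere~\cite{AG}. Deriving a reverse Cauchy--Schwarz inequality from the signature of a quadratic form is a classical method, familiar from the Alexandrov--Fenchel inequalities.

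\paragraph{Road map.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:mech} defines the mechanism and computes its costs. Sections~\ref{sec:sp} and~\ref{sec:approx} prove the two halves of Theorem~\ref{thm:A}. Section~\ref{sec:networks} proves Theorem~\ref{thm:B}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

A \emph{network} is a finite connected graph whose edges are segments of positive length, with shortest-path distance $d$. Agents and facilities may lie anywhere on the edges. A \emph{tree} is a network without cycles. We allow pendant edges to be infinite rays, so the real line is a tree. For points $x,y$ of a tree, $[x,y]$ is the path between them.

The agents are $N=\{1,\dots,n\}$, with locations $\x=(x_1,\dots,x_n)$. For a finite nonempty facility set $F$, put
\[
 d(t,F)=\min_{f\in F}d(t,f),\qquad
 \SC(\x,F)=\sum_{i\in N}d(x_i,F),\qquad
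 \OPT_k(\x)=\min_{1\le|F|\le k}\SC(\x,F).
\]
For $S\subseteq N$, we write $\x_S$ for the list of locations of the agents in $S$. A mechanism $M$ maps each reported profile to a random facility set.

\begin{definition}
A mechanism $M$ is \emph{strategyproof in expectation} if, for all agents $i$, points $t,r$ and reports $\x_{-i}$ of the others,
\[
 \E\bigl[d(t,M(t,\x_{-i}))\bigr]\le\E\bigl[d(t,M(r,\x_{-i}))\bigr].
\]
\end{definition}

We write $e_j(\nu)$ for the $j$th elementary symmetric polynomial of a list $\nu$, with $e_0=1$ and $e_{-1}=0$. For a square matrix $H$, let $e_j(H)$ be the sum of its principal $j\times j$ minors. This equals $e_j$ of its eigenvalues, and $e_j(HH')=e_j(H'H)$. For nonnegative lists we use Newton's inequality in the weak form $e_{j-1}^2\ge e_je_{j-2}$.

\section{The Root-and-Cut mechanism}\label{sec:mech}

Fix a tree $T$.

\medskip\noindent\textbf{The separation volume.}
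Let $X$ be a list of $j\ge1$ points of $T$. A set $C$ of $j-1$ points, all in the interiors of edges, \emph{separates} $X$ if each of the $j$ components of $T\setminus C$ contains exactly one entry of $X$. We call the points of $C$ \emph{cuts} and denote the family of separating sets by $\Cuts(X)$.

We measure $q$-element subsets of $T$ by the $q$-fold product of length measure divided by $q!$, and write $dC$ for this measure. The empty set has measure $1$. Define
\[
 \Vol(X)=\int_{\Cuts(X)}dC .
\]
Each cut lies between two entries of $X$, so the volume is finite. It is positive exactly when the entries are distinct. Indeed, one can then root the tree at one entry and place a cut just above each of the others. On the line, a separating set has one cut in each gap, and $\Vol(X)$ is the product of the gaps.

\medskip\noindent\textbf{Description of $\RC_K$.}
It will be useful to allow a fixed list $W$ of distinct, preinstalled facilities. Theorem~\ref{thm:A} is the case $W=\varnothing$. For $j\ge1$ put
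\[
 Z_j(\x)=\sum_{S\subseteq N,\ |S|=j}\Vol(W,\x_S).
\]
If $Z_K(\x)>0$, the mechanism $\RC_K^W$ takes three steps.
\begin{enumerate}
\item Choose a set $S$ of $K$ agents with probability $\Vol(W,\x_S)/Z_K(\x)$.
\item Choose $C$ uniformly from $\Cuts(W,\x_S)$.
\item Open facilities at $W$, at $\x_S$ and at $C$.
\end{enumerate}
If $Z_K(\x)=0$, fewer than $K$ distinct locations outside $W$ are reported. The mechanism then opens $W$ and every reported location. We call this the \emph{fallback}.

The mechanism $\RC_K=\RC_K^\varnothing$ opens at most $2K-1$ facilities.

\begin{example}
Take $\x=(0,1,4)$ on the line and $K=2$. The root pairs $\{0,1\}$, $\{0,4\}$ and $\{1,4\}$ have probabilities $1/8$, $4/8$ and $3/8$. The agent at $1$ pays only when the roots are $\{0,4\}$. The cut $c$ is then uniform on $(0,4)$, and she pays $\E\min\{1,|c-1|\}=3/4$. Her expected cost is thus $3/8$, which equals $\Vol(0,1,4)/Z_2(\x)$.
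\end{example}

\subsection{The cost of a location}

The last equality in the example is an instance of a general identity.

\begin{lemma}[Insertion identity]\label{lem:insert}
For every nonempty list $X$ and every $t\in T$,
\[
 \int_{\Cuts(X)}d(t,X\cup C)\,dC=\Vol(X,t).
\]
\end{lemma}

\begin{proof}
If the list $(X,t)$ has a repeated entry, both sides vanish. Assume that it has none. We disregard the null sets of configurations in which a cut is a vertex, a cut equals $t$, or two cuts are equally far from $t$.

The left side is the measure of the pairs $(C,z)$ with $C\in\Cuts(X)$ and $0<z<d(t,X\cup C)$. Given such a pair, let $s$ be the entry of $X$ in the component of $T\setminus C$ that contains $t$. Let $c$ be the point of $[t,s]$ at distance $z$ from $t$. Then $C\cup\{c\}$ separates $(X,t)$, and $c$ is its cut nearest to $t$.

Conversely, let $C'$ separate $(X,t)$, and let $c$ be its cut nearest to $t$. No other cut lies on $[t,c]$, so $c$ borders the component of $t$. Deleting $c$ merges that component with the component of some entry $s$ of $X$. Hence $C=C'\setminus\{c\}$ separates $X$, and $c\in[t,s]$. The distance $d(t,c)$ is smaller than the distance from $t$ to any other cut. It is also smaller than $d(t,X)$, since a cut of $C'$ lies between $t$ and each entry of $X$.

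The two constructions are inverse to each other. For fixed $C$, the map $z\mapsto c$ preserves length, so the correspondence preserves measure.
\end{proof}

Averaging over the roots gives the cost of every location, whether reported or not. When $Z_K(\x)>0$,
\begin{equation}\label{eq:cost}
 \E\bigl[d(t,\RC^W_K(\x))\bigr]=\frac1{Z_K(\x)}\sum_{|S|=K}\Vol(W,\x_S,t).
\end{equation}

\section{Strategyproofness of Root-and-Cut}\label{sec:sp}

\begin{theorem}\label{thm:sp}
For every tree, every $W$ and every $K\ge1$, the mechanism $\RC_K^W$ is strategyproof in expectation.
\end{theorem}

Fix an agent with true location $t$, and an alternative report $r$. Let $\mathbf y=(y_1,\dots,y_{n-1})$ be the other reports. With $S$ ranging over sets of other agents, define
\begin{align*}
 Z&=\sum_{|S|=K}\Vol(W,\mathbf y_S), &
 A&=\sum_{|S|=K}\Vol(W,\mathbf y_S,t),\\
 U(z)&=\sum_{|S|=K-1}\Vol(W,\mathbf y_S,z), &
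 B&=\sum_{|S|=K-1}\Vol(W,\mathbf y_S,t,r).
\end{align*}
The theorem reduces to the following inequality.

\begin{lemma}[Volume inequality]\label{lem:volume}
$A\,U(r)\le Z\,B+A\,U(t)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sp}, given Lemma~\ref{lem:volume}]
Suppose that $Z=0$. Then $A=0$, since a list with a repeated entry keeps it when $t$ is appended. The truthful cost is then zero, either by~\eqref{eq:cost} or by the fallback.

Suppose that $Z>0$. Neither report triggers the fallback. By~\eqref{eq:cost}, the agent's expected costs under the reports $t$ and $r$ are
\[
 \frac{A}{Z+U(t)}\qquad\text{and}\qquad\frac{A+B}{Z+U(r)}.
\]
After clearing denominators, the second minus the first is
\[
 ZB+A\,U(t)-A\,U(r)+B\,U(t),
\]
which is nonnegative by Lemma~\ref{lem:volume}.
\end{proof}

We prove Lemma~\ref{lem:volume} by writing volumes as Gram determinants and then establishing an inequality for arbitrary vectors.

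\subsection{Volumes as determinants}

Fix a point $o\in T$, and let $v_x\in L^2(T)$ be the indicator function of $[o,x]$. For lists $X=(x_1,\dots,x_j)$ and $Y=(y_1,\dots,y_j)$ of points, put
\[
 \Gamma(X,Y)=\det\bigl(\langle v_{x_a},v_{y_b}\rangle\bigr)_{a,b\le j}.
\]

\begin{lemma}[Gram representation]\label{lem:gram}
We have $\Gamma(X,X)=\Vol(o,X)$ and $|\Gamma(X,Y)|\le\Vol(o,X)$.
\end{lemma}

\begin{proof}
For $C=\{c_1,\dots,c_j\}$, let $H_X(C)$ be the matrix with entries $v_{x_a}(c_b)$. The integral form of the Cauchy--Binet formula gives
\[
 \Gamma(X,Y)=\int\det H_X(C)\,\det H_Y(C)\,dC .
\]
Take $C$ avoiding $o$, the vertices and the listed points. Let $T_b$ be the component of $T\setminus C$ immediately beyond $c_b$, as seen from $o$. Let $J$ be the matrix with $J_{ab}=1$ if $x_a\in T_b$, and $J_{ab}=0$ otherwise.

Column $b$ of $H_X(C)$ is column $b$ of $J$ plus the columns of $J$ belonging to the cuts beyond $c_b$. This change of columns is unitriangular, so $\det H_X(C)=\det J$. Each row of $J$ has at most one nonzero entry. Hence $\det J=\pm1$ if $J$ is a permutation matrix, and $\det J=0$ otherwise. The former happens exactly when $C$ separates $(o,X)$.

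Thus $|\det H_X(C)|$ is the indicator of $\Cuts(o,X)$, and likewise $|\det H_Y(C)|\le1$. Both claims follow.
\end{proof}

\subsection{A reverse Cauchy--Schwarz inequality}

Let $u_1,\dots,u_q,a,b$ be vectors in a Euclidean space. For an index set $S$, let $u_S$ be the exterior product of the vectors $u_i$ with $i\in S$. Recall that the inner product of two exterior products is the determinant of the pairwise inner products. Define
\begin{align*}
 \widehat Z&=\sum_{|S|=K}\|u_S\|^2, &
 \widehat A&=\sum_{|S|=K}\|u_S\wedge a\|^2,\\
 \widehat U(a,b)&=\sum_{|S|=K-1}\langle u_S\wedge a,\,u_S\wedge b\rangle, &
 \widehat B(b)&=\sum_{|S|=K-1}\|u_S\wedge a\wedge b\|^2 .
\end{align*}

\begin{lemma}\label{lem:rcs}
$\displaystyle \widehat U(a,a)\Bigl(\widehat A\,\widehat U(b,b)-\widehat Z\,\widehat B(b)\Bigr)\le\widehat A\,\widehat U(a,b)^2$.
\end{lemma}

\begin{proof}
Work in $\R^p$ with $p\ge K+1$. Both sides are homogeneous of degree four in $a$, so we may assume $\|a\|=1$. We may also assume that $H=\sum_iu_iu_i^{\mathsf T}$ is positive definite. To arrange this, append the vectors of an orthogonal basis of length $\eta$ to the list, and let $\eta\to0$ at the end.

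Consider the quadratic form
\[
 \Psi(b)=\widehat Z\,\widehat B(b)-\widehat A\,\widehat U(b,b).
\]
The main step is to show that $\Psi$ is nonnegative on a hyperplane.

\paragraph{The form as a derivative.}
Let $P=I-aa^{\mathsf T}$. For $s\ge0$, the Cauchy--Binet formula gives
\[
 e_K(H+s\,bb^{\mathsf T})=\widehat Z+s\,\widehat U(b,b),\qquad
 e_K\bigl(P(H+s\,bb^{\mathsf T})\bigr)=\widehat A+s\,\widehat B(b).
\]
In an orthonormal basis starting with $a$, the number $\widehat A$ is the sum of the principal $K$-minors of $H$ that avoid the first index. The number $\widehat Z-\widehat A$ is the sum of those that contain it. Hence $0<\widehat A<\widehat Z$. Put
\[
 \theta=-\frac{\widehat A}{\widehat Z-\widehat A}<0,\qquad Q=P+\theta\,aa^{\mathsf T}.
\]
Left multiplication by $Q$ scales the first row by $\theta$. Therefore $e_K(QH')=\theta\,e_K(H')+(1-\theta)\,e_K(PH')$ for every matrix $H'$, and in particular
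\begin{equation}\label{eq:derivative}
 e_K\bigl(Q(H+s\,bb^{\mathsf T})\bigr)=\frac{s\,\Psi(b)}{\widehat Z-\widehat A}.
\end{equation}

\paragraph{Diagonalizing the form.}
Let $D=H^{1/2}QH^{1/2}$. By Sylvester's law of inertia, $D$ has one negative eigenvalue $\nu_0$ and positive eigenvalues $\nu_1,\dots,\nu_{p-1}$. Setting $s=0$ in~\eqref{eq:derivative} gives $e_K(\nu)=0$.

Let $w=H^{-1/2}b$, written in an orthonormal eigenbasis of $D$. The left side of~\eqref{eq:derivative} equals $e_K(D(I+s\,ww^{\mathsf T}))$. The principal minor of this matrix on an index set $J$ is $\prod_{i\in J}\nu_i\cdot(1+s\sum_{i\in J}w_i^2)$. Write $\nu_{-i}$ for the list $\nu$ without $\nu_i$. Comparing coefficients of $s$, we get
\begin{equation}\label{eq:diag}
 \frac{\Psi(b)}{\widehat Z-\widehat A}
 =\sum_{i}w_i^2\,\nu_i\,e_{K-1}(\nu_{-i})
 =-\sum_i w_i^2\,e_K(\nu_{-i}).
\end{equation}
The second equality uses $0=e_K(\nu)=e_K(\nu_{-i})+\nu_ie_{K-1}(\nu_{-i})$.

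Fix $i\ge1$, and let $E_j$ be $e_j$ of the positive eigenvalues other than $\nu_i$. The equation $e_K(\nu)=0$ says that
\[
 \nu_0=-\frac{E_K+\nu_iE_{K-1}}{E_{K-1}+\nu_iE_{K-2}},
\]
where the denominator equals $e_{K-1}(\nu_1,\dots,\nu_{p-1})>0$. By Newton's inequality,
\[
 e_K(\nu_{-i})=E_K+\nu_0E_{K-1}
 =\frac{\nu_i\,(E_KE_{K-2}-E_{K-1}^2)}{E_{K-1}+\nu_iE_{K-2}}\le0 .
\]
So~\eqref{eq:diag} shows that $\Psi(b)\ge0$ on the hyperplane $w_0=0$.

\paragraph{Conclusion.}
Since $a\wedge a=0$, the form $\Psi$ and its associated bilinear form satisfy
\[
 \Psi(a)=-\widehat A\,\widehat U(a,a),\qquad \Psi(a,b)=-\widehat A\,\widehat U(a,b).
\]
If $\widehat U(a,a)=0$, the lemma is trivial. Otherwise $\Psi(a)<0$, so $a$ lies outside the hyperplane, and $b-\alpha a$ lies in it for some real $\alpha$. The quadratic $\alpha\mapsto\Psi(b-\alpha a)$ then has a negative leading coefficient and takes a nonnegative value. Its discriminant is therefore nonnegative, that is, $\Psi(a)\Psi(b)\le\Psi(a,b)^2$. Dividing by $\widehat A$ gives the lemma.
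\end{proof}

\subsection{Proof of Lemma~\ref{lem:volume}}

\paragraph{Case 1: $W\ne\varnothing$.}
Write $W=(o,W')$ and root the tree at $o$. Let $\pi$ be the orthogonal projection onto the complement of the span of $\{v_w:w\in W'\}$. By the Schur complement formula and Lemma~\ref{lem:gram}, for lists $X,Y$ of equal length,
\[
 \Gamma\bigl((W',X),(W',Y)\bigr)=\Vol(W)\,\det\bigl(\langle\pi v_{x_a},\pi v_{y_b}\rangle\bigr).
\]
Apply Lemma~\ref{lem:rcs} with $u_i=\pi v_{y_i}$, $a=\pi v_t$ and $b=\pi v_r$. The first part of Lemma~\ref{lem:gram} shows that
\[
 (Z,\,A,\,U(t),\,U(r),\,B)=\Vol(W)\cdot\bigl(\widehat Z,\,\widehat A,\,\widehat U(a,a),\,\widehat U(b,b),\,\widehat B(b)\bigr).
\]
Its second part, applied to each summand, gives $|\widehat U(a,b)|\le\widehat U(a,a)$. Hence
\[
 U(t)\bigl(A\,U(r)-ZB\bigr)\le A\,U(t)^2 .
\]
If $U(t)>0$, divide by it. If $U(t)=0$, every list $(W,\mathbf y_S,t)$ with $|S|=K-1$ has a repeated entry. Then $A=0$, and there is nothing to prove.

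\paragraph{Case 2: $W=\varnothing$.}
Attach a new pendant edge of length $L$ at an arbitrary point $o'$, and call its tip $o$. A set separating $(o,X)$ in the enlarged tree has at most one cut on the new edge. If it has one, its other cuts separate $X$ in $T$. If it has none, it separates $(o',X)$ in $T$. So for every nonempty list $X$ in $T$, the volume of $(o,X)$ in the enlarged tree is
\[
 L\,\Vol(X)+\Vol(o',X).
\]
Apply Case~1 in the enlarged tree with $W=(o)$, divide by $L^2$, and let $L\to\infty$. \qed

\medskip
The same theorem repairs the mechanism of~\cite{AMS}.

\begin{corollary}
For every $K$, the Random-Anchor Volume mechanism for $K$ facilities on the line becomes strategyproof in expectation if one also opens a uniformly random point in each of its gaps, with its fallback left unchanged.
\end{corollary}

\begin{proof}
The case $K=1$ is random dictatorship. For $K\ge2$, condition on the identity of the anchor, which does not depend on the reports. The anchor pays zero when truthful. The other agents face $\RC_{K-1}^W$, where $W$ consists of the anchor's report.
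\end{proof}

\section{Social cost approximation}\label{sec:approx}

The following theorem, together with Theorem~\ref{thm:sp}, gives Theorem~\ref{thm:A} when $W=\varnothing$ and $F^*$ is optimal.

\begin{theorem}\label{thm:approx}
For every $W$, every $k\le K$ and every set $F^*$ with $1\le|F^*|\le k$,
\[
 \E\bigl[\SC(\x,\RC_K^W(\x))\bigr]\le\frac{K+1}{K+1-k}\,\SC(\x,F^*\cup W).
\]
\end{theorem}

\begin{proof}
The fallback has cost zero, so assume $Z_K(\x)>0$. Sum~\eqref{eq:cost} over $t=x_1,\dots,x_n$. The terms with $i\in S$ vanish, and every set of $K+1$ agents arises $K+1$ times. Thus
\begin{equation}\label{eq:sc}
 \E\bigl[\SC(\x,\RC_K^W(\x))\bigr]=(K+1)\,\frac{Z_{K+1}(\x)}{Z_K(\x)} .
\end{equation}

For each agent $i$, fix a shortest path $P_i$ from $x_i$ to $F^*\cup W$. The number $Z_{K+1}(\x)$ is the total measure of the pairs $(R,C)$ with $|R|=K+1$ and $C\in\Cuts(W,\x_R)$. In such a pair, call $i\in R$ \emph{stranded} if the component of $T\setminus C$ containing $x_i$ has no point of $F^*$. The agents of $R$ lie in different components, so at least $K+1-k$ of them are stranded.

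The component of a stranded agent $i$ contains no point of $W$ either. Hence $P_i$ meets a cut, and we let $c$ be the first one. Deleting $c$ merges the component of $x_i$ with a neighboring component, so $C\setminus\{c\}$ separates $(W,\x_{R\setminus\{i\}})$. The map
\[
 (R,C,i)\longmapsto\bigl(R\setminus\{i\},\,C\setminus\{c\},\,i,\,c\bigr)
\]
is injective and preserves measure. Its image consists of tuples $(S,C',i,c)$ with $|S|=K$, $C'\in\Cuts(W,\x_S)$ and $c\in P_i$. Therefore
\[
 (K+1-k)\,Z_{K+1}(\x)\le Z_K(\x)\sum_{i\in N}\operatorname{length}(P_i)=Z_K(\x)\,\SC(\x,F^*\cup W).
\]
Substituting in~\eqref{eq:sc} completes the proof.
\end{proof}

\section{Networks with cycles}\label{sec:networks}

A path through an open facility never helps an agent reach a nearer one. We can therefore break cycles by placing facilities on them.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G$ be the network. Fix a spanning tree, independently of the reports. It omits $\beta$ edges. Split each omitted edge at its midpoint, producing two new leaves. The result is a tree $T$. Let $W$ be the list of its $2\beta$ new leaves.

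Let $\varphi:T\to G$ be the map that glues the leaves back together. Let $\iota:G\to T$ be a right inverse, which chooses one copy of each midpoint. For every finite nonempty $F\subseteq T$ containing $W$ and every $t\in G$,
\begin{equation}\label{eq:glue}
 d_G(t,\varphi(F))=d_T(\iota(t),F).
\end{equation}
Indeed, $\varphi$ does not increase distances. Conversely, a shortest path from $t$ to $\varphi(F)$ ends no later than the first midpoint it meets, so it lifts to $T$.

The mechanism applies $\iota$ to the reports, runs $\RC_K^W$ on $T$, and opens the image of the outcome under $\varphi$. It opens at most $\beta$ midpoints, $K$ roots and $K+2\beta-1$ cuts, for a total of $2K-1+3\beta$. By~\eqref{eq:glue}, all costs agree with those in $T$, so Theorem~\ref{thm:sp} gives strategyproofness.

Finally, let $F^*$ be an optimal set of at most $k$ facilities in $G$. By~\eqref{eq:glue}, the social cost of $\iota(F^*)\cup W$ in $T$ is at most $\OPT_k(\x)$. Theorem~\ref{thm:approx} gives the stated ratio.
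\end{proof}

\section{The surplus needed for near-optimality}\label{sec:lower}

We place many copies of a small instance along the line. In each copy, one agent is either slightly too close to deserve her own facility or just far enough to deserve it. Truthfulness forces a loss in one of the two states. Charging a price for each facility lets us add these losses over the copies.

\subsection{One copy}

A copy has two agents at $0$ and a third agent, who is at $2$ in the \emph{near} state and at $3$ in the \emph{far} state. For a facility set $F$, put
\[
 f=d(0,F),\qquad u=d(2,F),\qquad v=d(3,F),\qquad h=|F\cap(-10,10)|.
\]
At a price of $5/2$ per facility, the best total for the copy is $9/2$ in the near state and $5$ in the far state. Define the excesses
\[
 R_{\mathrm{near}}=2f+u+\tfrac52h-\tfrac92,\qquad
 R_{\mathrm{far}}=2f+v+\tfrac52h-5 .
\]

\begin{lemma}\label{lem:copy}
Every facility set satisfies $R_{\mathrm{near}}\ge(2-u)/4$ and $R_{\mathrm{far}}\ge(u-1)/4$.
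\end{lemma}

\begin{proof}
If $h\ge2$ or $f\ge3$, then $2f+\frac52h\ge5$. In this case $R_{\mathrm{near}}\ge\frac12\ge(2-u)/4$, and $R_{\mathrm{far}}\ge v\ge\max\{0,u-1\}\ge(u-1)/4$.

Otherwise $h=1$ and $f<3$. The single facility in $(-10,10)$ is then the nearest one to each of $0$, $2$ and $3$. Hence $|u-2|\le f$ and $v\ge3-f$. It follows that $R_{\mathrm{near}}\ge f\ge(2-u)/4$, and $R_{\mathrm{far}}\ge f+\frac12\ge(u-1)/4$.
\end{proof}

\subsection{Averaging over the copies}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Translate $m$ copies to the origins $20,40,\dots,20m$. Choose their states independently and uniformly. Expectations below include this choice and the randomness of the mechanism. Write $F$ for the outcome.

Fix one copy and the states of the others. In the near state, the third agent can produce the far profile by misreporting. Strategyproofness therefore gives $\E[u\mid\text{near}]\le\E[u\mid\text{far}]$. By Lemma~\ref{lem:copy}, the expected excess of the copy is at least
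\[
 \frac12\cdot\frac{2-\E[u\mid\text{near}]}4+\frac12\cdot\frac{\E[u\mid\text{far}]-1}4\ge\frac18 .
\]
The intervals in which the copies count facilities are disjoint. Summing over the copies, we obtain
\[
 \E[\SC]+\tfrac52\,\E|F|\ge m\Bigl(\tfrac12\cdot\tfrac92+\tfrac12\cdot5+\tfrac18\Bigr)=\tfrac{39}8m .
\]
Since $\E|F|\le\frac32(1+\delta)m$, this gives $\E[\SC]\ge(\frac98-\frac{15}4\delta)m$.

Let $b$ be the number of copies in the far state. Open all $m$ origins and the locations of $\min\{b,m/2\}$ far agents. This uses at most $k$ facilities and costs $2(m-b)+3\max\{0,b-m/2\}$. Since $b$ has mean $m/2$ and variance $m/4$, and is symmetric about its mean, we get $\E[\OPT_k]\le m+\sqrt m$.

A mechanism with ratio $\alpha$ satisfies $\E[\SC]\le\alpha\,\E[\OPT_k]$. Combining this with the two estimates proves the theorem.
\end{proof}

\section{Discussion}\label{sec:discussion}

Volume sampling on the line fails to be truthful because an agent's cost does not match the weight with which she would be sampled. An agent between two roots, at distances $a$ and $b$ from them, pays $\min\{a,b\}$. Adding her to the sample multiplies its volume by only $ab/(a+b)$. A uniform cut in the gap lowers her expected cost to exactly this second quantity. Once the two agree, the threshold between three and four facilities disappears.

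\medskip\noindent\textbf{The dependence on $\varepsilon$.}
Theorem~\ref{thm:A} reaches ratio $1+\varepsilon$ with $O(k/\varepsilon)$ facilities, while Theorem~\ref{thm:C} only forces a surplus of $\Omega(k)$. We do not know whether $O(k)$ facilities allow a strategyproof mechanism to match $\OPT_k$ exactly.

\medskip\noindent\textbf{Removing the surplus.}
The cuts are essential to our proof, since they are what makes Lemma~\ref{lem:insert} true. The main question that this paper leaves is whether exactly $k$ facilities on the line admit a strategyproof mechanism whose ratio is polynomial in $k$, or even an absolute constant.

\end{document}
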